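\documentclass[10pt]{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cB{\mathcal{B}}
\def\cI{\mathcal{I}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\one{{\bf 1}}
\def\Vp{V_{\rm per}}
\def\Ve{V_{\rm ext}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}

\title[Effective mass and conical crossings]{A short proof of the effective mass theorem with conical crossings}
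\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chabu, Fermanian Kammerer and Maci\`a have computed the limit of the time-averaged position density of an electron in a crystal of small period, for general initial data and for Bloch energies that may cross conically. We give a short proof of their theorem that uses neither pseudodifferential operators nor semi-classical measures. Their hypotheses turn out to force all critical points of the Bloch energies to be non-degenerate. Away from these points, one application of Schur's test gives dispersion, at crossings as well as elsewhere. Near them, the effective mass equation is read off the Dyson series. The argument also gives a strong local approximation of the wave function, and allows crossings of any multiplicity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Description of the problem}
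An electron in a crystal of period $\eps\in(0,1]$ with impurities is modeled by the equation
\begin{equation}\label{eq:schro}
i\partial_t\psi^\eps=H^\eps\psi^\eps+\Ve(t,x)\psi^\eps,\qquad \psi^\eps|_{t=0}=\psi^\eps_0,\qquad
H^\eps:=-\frac12\Delta_x+\frac1{\eps^2}\Vp\left(\frac x\eps\right).
\end{equation}
Both potentials are real. The first one, $\Vp$, is smooth and $\Z^d$-periodic. The second one, $\Ve$, is measurable, smooth in $x$, and bounded on $\R\times\R^d$ together with its $x$-derivatives. The problem is to find the weak limits of the measures $|\psi^\eps(t,x)|^2dx\,dt$ as $\eps\to0$. The main theorem of~\cite{CFM3} solves it when the Bloch energies have conical crossings, and the purpose of this article is to give an elementary proof of that theorem.

\subsubsection{Floquet-Bloch theory}
Let $\T^d=\R^d/\Z^d$, $D=-i\nabla$ and $Y=[-\pi,\pi)^d$. The Bloch energies $\varrho_1(\xi)\leq\varrho_2(\xi)\leq\cdots$ are the eigenvalues, repeated according to multiplicity, of
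\[
P(\xi):=\frac12(\xi+D_y)\cdot(\xi+D_y)+\Vp(y),\qquad\xi\in\R^d,
\]
acting in $L^2(\T^d)$ with domain $H^2(\T^d)$. They are continuous and $2\pi\Z^d$-periodic, and $\min\varrho_n\to+\infty$ by the min-max principle. The spectral projector of an isolated finite group of eigenvalues is analytic in $\xi$, and so are the sums of powers of these eigenvalues. In particular, $\varrho_n$ is analytic on the open set where it is simple. For these facts see \cite[Chapter~VII]{Kato} and \cite[Section~XIII.16]{RS}. The critical sets and the crossing sets are
\[
\Lambda_n:=\{\xi\,:\,\varrho_n(\xi)\text{ is simple and }\nabla\varrho_n(\xi)=0\},\qquad
\Sigma_n:=\{\xi\,:\,\varrho_n(\xi)=\varrho_{n+1}(\xi)\}.
\]
Under the hypotheses {\bf H1} and {\bf H3} below, $\varrho_n$ is not differentiable where it is multiple, so that $\Lambda_n$ is the set of all its critical points, as in~\cite{CFM3}.

\subsubsection{Effective mass theory}
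For data attached to non-degenerate critical points of simple Bloch energies, effective equations were derived with Wigner measures in~\cite{PR96}, with two-scale convergence in~\cite{AP05}, and with envelope functions in~\cite{BBA11}. The spectral approach to homogenization gives error estimates for prepared data~\cite{Sus,Dor}. Chabu, Fermanian Kammerer and Maci\`a used two-microlocal measures to treat smooth dispersion relations and Bloch energies of constant multiplicity~\cite{CFM1,CFM2}. For a smooth symbol with non-degenerate critical points, they express the limit density through the weak limits of the demodulated data, and formula~\eqref{eq:density} below is of that kind. In~\cite{CFM3} they allow infinitely many bands and crossings, by means of a normal form at the crossing, a symbolic calculus of low regularity, and a second microlocalization above both $\Lambda_n$ and $\Sigma_n$. Semi-classical measures are also the tool of the lecture notes~\cite{FB}.

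\subsection{Assumptions}
We recall the hypotheses of~\cite{CFM3}. The first one is about the data.
\begin{itemize}
\item[\textbf{H0}] One has $\psi^\eps_0(x)=U^\eps_0(x,x/\eps)$, where $U^\eps_0(x,y)=\sum_{k\in\Z^d}U^\eps_{0,k}(x)\e^{2i\pi k\cdot y}$ and, for some $s>d/2$,
\[
\sup_\eps\sum_{k\in\Z^d}\big\|(1+|\eps D_x|^2+|k|^2)^{s/2}U^\eps_{0,k}\big\|_{L^2(\R^d)}^2<\infty.
\]
\end{itemize}
The others are about the Bloch energies, and are required for all $n\in\N^*$. If $X$ is a submanifold of $\R^d$, we identify $T^*_\xi X$ with $T_\xi X$ and call $N_\xi X$ its orthogonal complement. We set $\lambda_n:=\frac12(\varrho_n+\varrho_{n+1})$ and, when $\Sigma_n$ is a submanifold,
\begin{equation}\label{def:g}
g_n(\sigma,\eta):=\lim_{r\to0^+}\frac{(\varrho_{n+1}-\varrho_n)(\sigma+r\eta)}{2r},\qquad\sigma\in\Sigma_n,\quad\eta\in N_\sigma\Sigma_n.
\end{equation}
This limit exists under {\bf H1}; see the proof of Lemma~\ref{lem:cone}.
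\begin{itemize}
\item[\textbf{H1}] The eigenvalue $\varrho_n(\xi)$ is simple, unless $\varrho_n$ meets a different band function at $\xi$, in which case it is double. In particular, $\Sigma_n\neq\R^d$.
\item[\textbf{H2}] Every connected component of $\Lambda_n$ has a neighborhood on which the rank of $\Hess\varrho_n$ is constant.
\item[\textbf{H3}] The set $\Sigma_n$ is a smooth closed submanifold of $\R^d$, and there is $c>0$ such that, for all $\sigma\in\Sigma_n$ and $\eta\in N_\sigma\Sigma_n\setminus\{0\}$,
\[
g_n(\sigma,\eta)\geq c|\eta|\qquad\text{and}\qquad\nabla\lambda_n(\sigma)\pm\nabla_\eta g_n(\sigma,\eta)\neq0.
\]
\end{itemize}
In~\cite{CFM3}, $g_n$ is introduced as the half-gap $\frac12(\varrho_{n+1}-\varrho_n)(\sigma+\eta)$, and is then taken homogeneous of degree one in $\eta$ (see the beginning of Section~5 and Lemma~B.1 there). Hypothesis {\bf H3} is applied there to the homogeneous function, which is~\eqref{def:g}. The half-gap itself is bounded, so it could satisfy {\bf H3} only in the absence of crossings, a case that is included here too.

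\subsection{The result: dispersion above conical crossings}
By {\bf H2}, the components of $\Lambda_n$ are submanifolds. For $(\xi,v)\in T^*\Lambda_n$ and a bounded continuous function $\phi$, let $m_\phi(\xi,v)$ be the multiplication by $z\mapsto\phi(v+z)$ in $L^2(N_\xi\Lambda_n)$. We write $\mathcal C_0(\R^d)$ for the continuous functions with compact support.

\begin{theorem}[{\cite[Theorem~1.5]{CFM3}}]\label{thm:main}
Assume {\bf H0}--{\bf H3}. There are a sequence $\eps_\ell\to0$, non-negative measures $\nu_n$ on $T^*\Lambda_n$, and measurable families $M_n(\xi,v)$ of non-negative operators of trace one on $L^2(N_\xi\Lambda_n)$, with $\nu_n$ and $M_n$ depending only on $(\psi_0^{\eps_\ell})$, such that for all $a<b$ and $\phi\in\mathcal C_0(\R^d)$,
\begin{equation}\label{eq:main}
\lim_{\ell\to\infty}\int_a^b\!\!\int_{\R^d}\phi(x)|\psi^{\eps_\ell}(t,x)|^2dx\,dt
=\sum_{n\in\N^*}\int_a^b\!\!\int_{T^*\Lambda_n}\Tr\big(m_\phi(\xi,v)M_n^t(\xi,v)\big)\,\nu_n(d\xi,dv)\,dt.
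\end{equation}
Here $M^t_n(\xi,v)$ is non-negative, is continuous in $t$ for the trace norm, and solves
\begin{equation}\label{eq:vN}
i\partial_tM_n^t(\xi,v)=\Big[\frac12\Hess\varrho_n(\xi)D_z\cdot D_z+m_{\Ve(t,\cdot)}(\xi,v)\,,\,M_n^t(\xi,v)\Big],\qquad M_n^0=M_n.
\end{equation}
\end{theorem}

\subsection{A more precise statement}
We shall use {\bf H0}--{\bf H3} only through two of their consequences.
\begin{itemize}
\item[\textbf{O}] The family $(\psi^\eps_0)$ is bounded in $L^2(\R^d)$ and $\eps$-oscillating:
$\displaystyle\lim_{L\to\infty}\limsup_{\eps\to0}\|\one_{|\eps D|>L}\psi^\eps_0\|_{L^2}=0$.
\item[\textbf{G}] For each $n\in\N^*$, every point $\xi\in\R^d$ is of one of the following two types:
\begin{itemize}
\item[(a)] $\xi\in\Lambda_n$ and $\Hess\varrho_n(\xi)$ is invertible;
\item[(b)] for some $c>0$, one has $|\nabla\varrho_n|\geq c$ almost everywhere in a neighborhood of $\xi$.
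\end{itemize}
\end{itemize}
No point of either type is an accumulation point of $\Lambda_n$. Under {\bf G}, the set $\cI_n:=\{n\}\times(\Lambda_n\cap Y)$ is therefore finite. Let $\cI:=\bigcup_n\cI_n$. For $\alpha=(n,\xi_\alpha)\in\cI$, we choose a normalized eigenfunction $\varphi_\alpha\in\mathcal C^\infty(\T^d)$ of $P(\xi_\alpha)$ for the eigenvalue $E_\alpha:=\varrho_n(\xi_\alpha)$, and we set
\[
\Phi^\eps_\alpha(x):=\e^{i\xi_\alpha\cdot x/\eps}\varphi_\alpha\left(\frac x\eps\right),\qquad
H_\alpha:=\frac12\Hess\varrho_n(\xi_\alpha)D_x\cdot D_x.
\]
The functions $\Phi_\alpha^\eps$ are bounded uniformly in $\eps$. By diagonal extraction, any sequence $\eps\to0$ has a subsequence along which the weak limits
\begin{equation}\label{eq:profiles}
\overline{\Phi^\eps_\alpha}\,\psi^\eps_0\rightharpoonup u^0_\alpha\quad\text{in }L^2(\R^d),\qquad\alpha\in\cI,
\end{equation}
all exist. We let $u_\alpha$ be the solution of the effective mass equation
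\begin{equation}\label{eq:eff}
i\partial_tu_\alpha=H_\alpha u_\alpha+\Ve(t,x)u_\alpha,\qquad u_\alpha|_{t=0}=u^0_\alpha.
\end{equation}

\begin{theorem}\label{thm:strong}
Assume {\bf O} and {\bf G}, and let $\eps\to0$ along a sequence for which~\eqref{eq:profiles} holds. Then $\sum_\alpha\|u_\alpha^0\|_{L^2}^2<\infty$ and, for every compact set $K\subset\R\times\R^d$,
\begin{equation}\label{eq:strong}
\lim_{N\to\infty}\limsup_{\eps\to0}\Big\|\psi^\eps-\sum_{n\leq N}\sum_{\alpha\in\cI_n}\e^{-itE_\alpha/\eps^2}\Phi^\eps_\alpha u_\alpha\Big\|_{L^2(K)}=0.
\end{equation}
Moreover, for all $a<b$ and $\phi\in\mathcal C_0(\R^d)$,
\begin{equation}\label{eq:density}
\lim_{\eps\to0}\int_a^b\!\!\int_{\R^d}\phi(x)|\psi^\eps(t,x)|^2dx\,dt=\sum_{\alpha\in\cI}\int_a^b\!\!\int_{\R^d}\phi(x)|u_\alpha(t,x)|^2dx\,dt.
\end{equation}
\end{theorem}

Condition {\bf G} restricts neither the multiplicity nor the shape of the crossings, and it always holds when $d=1$ (Appendix~\ref{app:1d}). It does exclude critical manifolds of positive dimension, which Theorem~\ref{thm:main} appears to allow. The next statement shows that nothing is lost, because the hypotheses of Theorem~\ref{thm:main} exclude them as well.

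\begin{proposition}\label{prop:G}
Hypotheses {\bf H1}, {\bf H2} and {\bf H3} imply {\bf G}.
\end{proposition}

This relies on the rank in {\bf H2} being constant on a \emph{neighborhood} of the critical set. We make no claim about the setting of~\cite{CFM2}, where the rank is prescribed only on the critical set, nor about the non-generic degenerate crossings that are studied separately in \cite[Theorem~1.8]{CFM3}. Without {\bf H2}, the isolation of critical points is a much harder question, even at band edges: see~\cite{FK} for $d=2$ and~\cite{TY} for generic potentials. These results are not needed here.

\subsection{Ideas of the proof and organisation of the paper}
We split $\psi^\eps$ into three parts, using orthogonal projectors that commute with $H^\eps$. They come from sharp cut-offs in the Bloch representation, so that no regularity of the Bloch waves is needed at a crossing.

The high bands are controlled in Section~\ref{sec:bloch} by an energy estimate.

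Section~\ref{sec:disp} deals with the quasimomenta at distance at least $R\eps$ from $\Lambda_n$. Schur's test bounds their contribution by the measure of a resonant set, and this measure is small because $\varrho_n$ is a difference of convex functions, by Ky Fan's principle~\cite{Fan}. The result is a soft form of local smoothing; see \cite{CS,RuS} for such estimates with constant coefficients, and~\cite{GN} for Mourre theory in the presence of crossings.

The remaining quasimomenta are considered in Section~\ref{sec:crit}. There we freeze the Bloch wave at the critical point, as in the spectral approach~\cite{Sus,Dor}, and we test the solution against modulated Bloch waves, an idea taken from~\cite{AP05}.

Proposition~\ref{prop:G} is proved in Section~\ref{sec:geom} by combining two classical arguments, both of which we give in full. The fibers of a gradient map of constant rank are flat (Chern and Lashof~\cite{CL}, Hartman and Nirenberg~\cite{HN}), whereas the complex quasimomenta of Thomas~\cite{Tho} prevent a Bloch energy from being constant on a line. The two theorems are deduced in Section~\ref{sec:proofs}.

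Norms and scalar products without a subscript are those of $L^2(\R^d)$ or $L^2(\T^d)$. Scalar products are linear in their first argument, and the Fourier transform is unitary.

\section{Bloch decomposition and control of the high bands}\label{sec:bloch}

\subsection{The Bloch transform}
For $f\in L^2(\R^d)$, define an $L^2(\T^d)$-valued function of $\xi\in\R^d$ by
\[
\cB^\eps f(\xi):=\eps^{-d/2}\sum_{j\in2\pi\Z^d}\widehat f\left(\frac{\xi+j}\eps\right)\e^{ij\cdot y}.
\]
It satisfies $\cB^\eps f(\xi+j)=\e^{-ij\cdot y}\cB^\eps f(\xi)$ for $j\in2\pi\Z^d$. By Plancherel's theorem, $\cB^\eps$ is unitary onto $L^2(\xi_0+Y;L^2(\T^d))$ for any $\xi_0$. A direct computation, in which $\Vp$ is expanded in Fourier series, gives
\begin{equation}\label{eq:bloch}
\cB^\eps(\e^{-i\eta\cdot x}f)(\xi)=\cB^\eps f(\xi+\eps\eta),\qquad\cB^\eps(H^\eps f)(\xi)=\eps^{-2}P(\xi)\cB^\eps f(\xi).
\end{equation}
Let $\Pi_n(\xi)$ be the orthogonal projector on $\Ker(P(\xi)-\varrho_n(\xi))$ if $n=1$ or $\varrho_{n-1}(\xi)<\varrho_n(\xi)$, and let $\Pi_n(\xi)=0$ otherwise. These projectors are measurable in $\xi$ and their sum is the identity. For a $2\pi\Z^d$-periodic Borel set $A$, we define $\Pi^\eps_n(A)$ by
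\[
\cB^\eps\big(\Pi^\eps_n(A)f\big)(\xi)=\one_A(\xi)\,\Pi_n(\xi)\cB^\eps f(\xi),
\]
and we write $\Pi_n^\eps:=\Pi_n^\eps(\R^d)$. These operators are orthogonal projectors that commute with $H^\eps$.

\subsection{The energy estimate}
Write $V(t)$ for the multiplication by $\Ve(t,\cdot)$. The unitary propagator of~\eqref{eq:schro} is given by the Dyson series
\begin{equation}\label{eq:dyson}
S^\eps(t,s)=\sum_{m\geq0}(-i)^m\int_s^t\!dt_1\cdots\int_s^{t_{m-1}}\!dt_m\;\e^{-i(t-t_1)H^\eps}V(t_1)\,\e^{-i(t_1-t_2)H^\eps}\cdots V(t_m)\,\e^{-i(t_m-s)H^\eps}.
\end{equation}
The integrals are strong, the term $m=0$ is $\e^{-i(t-s)H^\eps}$, and the norm of the $m$-th term is at most $(\|\Ve\|_\infty|t-s|)^m/m!$. Replacing $H^\eps$ by $H_\alpha$ gives the propagator $S_\alpha(t,s)$ of~\eqref{eq:eff}.

\begin{lemma}\label{lem:high}
Assume {\bf O}. For all $T>0$,
\[
\lim_{N\to\infty}\limsup_{\eps\to0}\sup_{|t|\leq T}\Big\|\sum_{n>N}\Pi^\eps_n\psi^\eps(t)\Big\|=0.
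\]
\end{lemma}

\begin{proof}
Let $\gamma=1+\|\Vp\|_\infty$. The norm $\|f\|_{1,\eps}:=\|(\eps^2H^\eps+\gamma)^{1/2}f\|$ is equivalent to $\|f\|+\|\eps\nabla f\|$, uniformly in $\eps$. For this norm, $\e^{-itH^\eps}$ is an isometry and $V(t)$ is bounded uniformly in $t$ and $\eps$. Hence~\eqref{eq:dyson} gives $\|S^\eps(t,0)f\|_{1,\eps}\leq\e^{C|t|}\|f\|_{1,\eps}$. We apply this to $f=\one_{|\eps D|\leq L}\psi^\eps_0$ and use unitarity for $\psi_0^\eps-f$. In view of~\eqref{eq:bloch}, we obtain, for $|t|\leq T$,
\[
\Big\|\sum_{n>N}\Pi^\eps_n\psi^\eps(t)\Big\|\leq\frac{C\e^{CT}(1+L)\|\psi_0^\eps\|}{(\gamma+\min\varrho_{N+1})^{1/2}}+\|\one_{|\eps D|>L}\psi^\eps_0\|.
\]
Let $\eps\to0$, then $N\to\infty$, then $L\to\infty$.
\end{proof}

\section{Dispersion away from the critical points}\label{sec:disp}

In this section we assume {\bf G} and fix $n$. For $R>0$ we set
\[
A_{\eps,R}:=\{\xi\in\R^d\,:\,\dist(\xi,\Lambda_n)\geq R\eps\},\qquad\Pi^\eps_{n,R}:=\Pi_n^\eps(A_{\eps,R}),
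\]
with $A_{\eps,R}=\R^d$ if $\Lambda_n$ is empty.

\subsection{The resonant set}
Denoting Lebesgue measure by $|\cdot|$, we define
\[
Z^\eps(\xi):=\big\{\eta\in\R^d\,:\,|\eta|\leq1,\ |\varrho_n(\xi+\eps\eta)-\varrho_n(\xi)|\leq\eps^2\big\},\qquad
\mu(\eps,R):=\sup_{\xi\in A_{\eps,R}}|Z^\eps(\xi)|.
\]

\begin{lemma}\label{lem:res}
One has $\displaystyle\lim_{R\to\infty}\limsup_{\eps\to0}\mu(\eps,R)=0$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_\ell\to0$ and $\xi_\ell$ such that $\dist(\xi_\ell,\Lambda_n)/\eps_\ell\to\infty$, while the sets $Z_\ell:=Z^{\eps_\ell}(\xi_\ell)$ satisfy $\inf_\ell|Z_\ell|>0$. By periodicity, we may assume that $\xi_\ell$ converges to some $\xi_*$.

Suppose that $\xi_*$ is of type (a). Then $|\nabla\varrho_n(\xi_\ell)|\geq c|\xi_\ell-\xi_*|$ for large $\ell$, so that $|\nabla\varrho_n(\xi_\ell)|/\eps_\ell\to\infty$. By Taylor's formula, $Z_\ell$ lies in the slab $\{|\nabla\varrho_n(\xi_\ell)\cdot\eta|\leq C\eps_\ell\}$, whose width tends to $0$. Thus $|Z_\ell|\to0$, a contradiction.

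Suppose that $\xi_*$ is of type (b). By Ky Fan's principle, $\varrho_1(\xi)+\dots+\varrho_n(\xi)$ is the minimum of $\sum_{k\leq n}\langle P(\xi)f_k,f_k\rangle$ over the $L^2$-orthonormal families $f_1,\dots,f_n$ in $H^2(\T^d)$. As $P(\xi)-\frac12|\xi|^2$ is affine in $\xi$, the function
\[
h_n(\xi):=\frac n2|\xi|^2-\varrho_1(\xi)-\dots-\varrho_n(\xi)
\]
is convex (we put $h_0=0$). Hence $\varrho_n=(h_{n-1}+\frac12|\xi|^2)-h_n$ is a difference of two finite convex functions. If $h$ is one of them, the functions
\[
\eta\longmapsto\eps_\ell^{-1}\big(h(\xi_\ell+\eps_\ell\eta)-h(\xi_\ell)\big),\qquad|\eta|\leq1,
\]
are convex, uniformly Lipschitz, and vanish at $0$. After extraction, they converge uniformly to a convex function. Their gradients converge almost everywhere to its gradient: at an interior point where all these functions are differentiable, any accumulation point of the gradients is a subgradient of the limit. Consequently,
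\[
F_\ell(\eta):=\eps_\ell^{-1}\big(\varrho_n(\xi_\ell+\eps_\ell\eta)-\varrho_n(\xi_\ell)\big)
\]
converges uniformly on the unit ball to a Lipschitz function $F$, and $\nabla F_\ell\to\nabla F$ almost everywhere. By~(b), $|\nabla F|\geq c$ almost everywhere. The gradient of a Lipschitz function vanishes almost everywhere on its zero set \cite[Section~3.1]{EG}, so $|\{F=0\}|=0$. Since $Z_\ell\subset\{|F|\leq\eps_\ell+\|F_\ell-F\|_\infty\}$, we again get $|Z_\ell|\to0$.
\end{proof}

\subsection{The dispersive estimate}

\begin{proposition}\label{prop:disp}
Let $(\psi_0^\eps)$ be bounded in $L^2(\R^d)$, and let $K=[-T,T]\times B$ where $B$ is a ball. Then
\[
\lim_{R\to\infty}\limsup_{\eps\to0}\|\Pi^\eps_{n,R}\psi^\eps\|_{L^2(K)}=0.
\]
\end{proposition}

\begin{proof}
Choose non-negative Schwartz functions $\theta$ on $\R$ and $\chi$ on $\R^d$, with Fourier transforms supported in the unit balls, such that $\theta\geq1$ on $[-2T,2T]$ and $\chi\geq1$ on $B$. (Dilate $|h|^2$, where $\widehat h$ is smooth with compact support and $h(0)=2$.) Let $f\in L^2(\R^d)$, $u(t)=\e^{-itH^\eps}\Pi^\eps_{n,R}f$ and $F=\cB^\eps\Pi^\eps_{n,R}f$. Writing $\chi$ as a Fourier integral and using~\eqref{eq:bloch}, we find
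\begin{align*}
\iint\theta(t)\chi(x)|u|^2dx\,dt
&=(2\pi)^{\frac{1-d}2}\int_Y\int_{\R^d}\widehat\chi(\eta)\,\widehat\theta\Big(\frac{\varrho_n(\xi)-\varrho_n(\xi+\eps\eta)}{\eps^2}\Big)\langle F(\xi),F(\xi+\eps\eta)\rangle\,d\eta\,d\xi\\
&\leq C\int_Y\int_{Z^\eps(\xi)}\big(\|F(\xi)\|^2+\|F(\xi+\eps\eta)\|^2\big)\,d\eta\,d\xi.
\end{align*}
The two terms in the last line have the same integral. Indeed, $\|F\|$ is periodic, and the involution $(\xi,\eta)\mapsto(\xi+\eps\eta,-\eta)$ of $(\R^d/2\pi\Z^d)\times\R^d$ preserves both the measure and the condition $\eta\in Z^\eps(\xi)$. Since $F$ vanishes outside $A_{\eps,R}$, it follows that
\begin{equation}\label{eq:schur}
\|\e^{-itH^\eps}\Pi^\eps_{n,R}f\|_{L^2([-2T,2T]\times B)}\leq C_K\,\mu(\eps,R)^{1/2}\|f\|.
\end{equation}
As $\Pi^\eps_{n,R}$ commutes with $H^\eps$, Duhamel's formula gives
\[
\Pi^\eps_{n,R}\psi^\eps(t)=\e^{-itH^\eps}\Pi^\eps_{n,R}\psi^\eps_0-i\int_0^t\e^{-i(t-s)H^\eps}\Pi^\eps_{n,R}V(s)\psi^\eps(s)\,ds.
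\]
We use Minkowski's inequality, and apply~\eqref{eq:schur} to $f=\psi_0^\eps$ and to $f=V(s)\psi^\eps(s)$ for each $|s|\leq T$. This yields
\[
\|\Pi^\eps_{n,R}\psi^\eps\|_{L^2(K)}\leq C_K\,\mu(\eps,R)^{1/2}\big(1+2T\|\Ve\|_\infty\big)\|\psi_0^\eps\|,
\]
and Lemma~\ref{lem:res} concludes the proof.
\end{proof}

\section{Analysis near a critical point}\label{sec:crit}

Fix $\alpha=(n,\xi_\alpha)\in\cI$. We identify $\Phi^\eps_\alpha$ with the corresponding multiplication operator, and we set
\[
\kappa_R:=\one_{|D|<R},\qquad Q^\eps_{\alpha,R}:=\Pi^\eps_n\big(B(\xi_\alpha,R\eps)+2\pi\Z^d\big).
\]

\begin{lemma}\label{lem:freeze}
For fixed $R>0$, $t\in\R$ and $w\in L^2(\R^d)$, one has as $\eps\to0$
\begin{gather}
\big\|Q^\eps_{\alpha,R}-\Phi^\eps_\alpha\,\kappa_R\,\overline{\Phi^\eps_\alpha}\big\|_{\mathcal L(L^2)}\longrightarrow0,\label{eq:proj}\\
\big\|\e^{-it(H^\eps-E_\alpha/\eps^2)}\Phi^\eps_\alpha w-\Phi^\eps_\alpha\e^{-itH_\alpha}w\big\|\longrightarrow0.\label{eq:free}
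\end{gather}
\end{lemma}

\begin{proof}
Near $\xi_\alpha$, the eigenvalue $\varrho_n(\xi)$ is simple, and $\varphi(\xi):=\Pi_n(\xi)\varphi_\alpha/\|\Pi_n(\xi)\varphi_\alpha\|$ is a normalized eigenfunction that depends continuously on $\xi$. Write the points of the cell $\xi_\alpha+Y$ as $\xi_\alpha+\eps k$. If $R\eps<\pi$, expanding $\varphi_\alpha$ in Fourier series gives, on this cell,
\[
\cB^\eps(\Phi^\eps_\alpha\kappa_Rw)(\xi_\alpha+\eps k)=\eps^{-d/2}\one_{|k|<R}\,\widehat w(k)\,\varphi(\xi_\alpha).
\]
For small $\eps$, we define an operator $J^\eps$ by prescribing, on the same cell,
\[
\cB^\eps(J^\eps w)(\xi_\alpha+\eps k)=\eps^{-d/2}\one_{|k|<R}\,\widehat w(k)\,\varphi(\xi_\alpha+\eps k).
\]
By the continuity of $\varphi$, we have $\|J^\eps-\Phi^\eps_\alpha\kappa_R\|_{\mathcal L(L^2)}\to0$. Now $J^\eps$ is a partial isometry with the same range as $Q^\eps_{\alpha,R}$. Hence $Q^\eps_{\alpha,R}=J^\eps(J^\eps)^*$, which proves~\eqref{eq:proj}. Next, by~\eqref{eq:bloch},
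\[
\e^{-it(H^\eps-E_\alpha/\eps^2)}J^\eps=J^\eps\e^{-it\omega^\eps(D)},\qquad\omega^\eps(k):=\eps^{-2}\big(\varrho_n(\xi_\alpha+\eps k)-E_\alpha\big).
\]
Since $\nabla\varrho_n(\xi_\alpha)=0$, the function $\omega^\eps(k)$ converges to $\frac12\Hess\varrho_n(\xi_\alpha)k\cdot k$, uniformly for $|k|<R$. This proves~\eqref{eq:free} when $w=\kappa_Rw$. As $R$ is arbitrary, the general case follows by density.
\end{proof}

The external potential commutes with $\Phi^\eps_\alpha$, which makes it easy to include.

\begin{proposition}\label{prop:weak}
Along a sequence satisfying~\eqref{eq:profiles}, one has for every $t\in\R$
\[
u^\eps_\alpha(t):=\e^{itE_\alpha/\eps^2}\,\overline{\Phi^\eps_\alpha}\,\psi^\eps(t)\rightharpoonup u_\alpha(t)\quad\text{in }L^2(\R^d).
\]
\end{proposition}

\begin{proof}
Let $w\in L^2(\R^d)$. The operator $\e^{-itE_\alpha/\eps^2}S^\eps(0,t)$ is given by the Dyson series in which $H^\eps$ is replaced by $H^\eps-E_\alpha/\eps^2$. Apply this series to $\Phi^\eps_\alpha w$ and, in each integrand, move $\Phi^\eps_\alpha$ to the left one factor at a time. It commutes with the factors $V(t_j)$. By~\eqref{eq:free}, which is applied each time to a vector independent of $\eps$, it turns each exponential into the corresponding exponential of $H_\alpha$, up to an error that tends to $0$ in $L^2$. The integrands of order $m$ are bounded by $\|\varphi_\alpha\|_\infty\|\Ve\|_\infty^m\|w\|$, so dominated convergence gives
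\[
\big\|\e^{-itE_\alpha/\eps^2}S^\eps(0,t)\Phi^\eps_\alpha w-\Phi^\eps_\alpha S_\alpha(0,t)w\big\|\longrightarrow0.
\]
Therefore,
\[
\langle u^\eps_\alpha(t),w\rangle=\big\langle\psi^\eps_0,\e^{-itE_\alpha/\eps^2}S^\eps(0,t)\Phi^\eps_\alpha w\big\rangle
=\big\langle\overline{\Phi^\eps_\alpha}\psi^\eps_0,S_\alpha(0,t)w\big\rangle+o(1)\longrightarrow\langle S_\alpha(t,0)u^0_\alpha,w\rangle.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:G}}\label{sec:geom}

\subsection{Conical crossing points}

\begin{lemma}\label{lem:cone}
Assume {\bf H1} and {\bf H3}. Every $\sigma_0\in\Sigma_n$ is of type {\rm(b)} for both $\varrho_n$ and $\varrho_{n+1}$.
\end{lemma}

\begin{proof}
By {\bf H1}, the pair $\{\varrho_n,\varrho_{n+1}\}$ is isolated from the other eigenvalues near $\sigma_0$. Hence $\lambda_n$ and
\[
q:=\tfrac14(\varrho_{n+1}-\varrho_n)^2=\tfrac12(\varrho_n^2+\varrho_{n+1}^2)-\lambda_n^2
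\]
are smooth near $\sigma_0$, and the two energies are $\lambda_n\pm\sqrt q$. As $q\geq0$ vanishes on $\Sigma_n$, so does $\nabla q$. For $\sigma\in\Sigma_n$, the symmetric matrix $G_\sigma:=\frac12\Hess q(\sigma)$ thus vanishes on $T_\sigma\Sigma_n$, and its range lies in $N_\sigma\Sigma_n$. By Taylor's formula, $g_n(\sigma,\eta)=(G_\sigma\eta\cdot\eta)^{1/2}$, whence $\nabla_\eta g_n(\sigma,\eta)=G_\sigma\eta/g_n(\sigma,\eta)$.

Let $\xi\notin\Sigma_n$ be close to $\sigma_0$, and let $\sigma$ be a nearest point of $\Sigma_n$. Then $\xi=\sigma+r\omega$, where $\omega\in N_\sigma\Sigma_n$ is a unit vector and $0<r\leq|\xi-\sigma_0|$. We have, uniformly,
\[
q(\xi)=r^2g_n(\sigma,\omega)^2+O(r^3),\qquad\nabla q(\xi)=2rG_\sigma\omega+O(r^2).
\]
Since $g_n(\sigma,\omega)\geq c$, this gives
\[
\nabla(\lambda_n\pm\sqrt q)(\xi)=\nabla\lambda_n(\sigma)\pm\nabla_\eta g_n(\sigma,\omega)+O(r).
\]
The main term is continuous in $(\sigma,\omega)$ and does not vanish, by {\bf H3}. By compactness, it is bounded away from $0$ for $\sigma$ near $\sigma_0$. This proves the lower bound outside $\Sigma_n$. Finally, $\Sigma_n$ has measure zero, being a closed submanifold different from $\R^d$.
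\end{proof}

\subsection{Bloch energies along a line}
The next lemma requires none of {\bf H1}--{\bf H3}.

\begin{lemma}\label{lem:line}
A Bloch energy cannot be constant on a straight line.
\end{lemma}

\begin{proof}
Suppose that $\varrho_n=E$ on $\xi_0+\R\zeta$, with $\zeta\neq0$. The closure of the image of $\R\zeta$ in $\R^d/2\pi\Z^d$ is a subtorus of positive dimension (Kronecker's theorem). It therefore contains the image of $\R m$ for some $m\in\Z^d\setminus\{0\}$. As $\varrho_n$ is continuous and periodic, $\varrho_n=E$ on $\xi_0+\R m$. Moving $\xi_0$ along this last line, we may assume that $\xi_0\cdot m=\pi$.

We now follow Thomas~\cite{Tho}. For $z\in\C$, write
\[
\big(P(\xi_0+zm)-E\big)\big(1+\tfrac12|D_y|^2\big)^{-1}=1+\mathcal K(z),
\]
where $\mathcal K$ is a polynomial whose coefficients are compact operators. By the analytic Fredholm theorem \cite[Theorem~VI.14]{RS}, $1+\mathcal K(z)$ either is invertible outside a discrete set, or has a non-trivial kernel for all $z$. It has a non-trivial kernel for all real $z$, hence for all $z\in\C$.

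Take $z=i\tau$ with $\tau>0$. The operator $P(\xi_0+i\tau m)-\Vp$ is diagonal in the basis $(\e^{ij\cdot y})_{j\in2\pi\Z^d}$, and the imaginary parts of its eigenvalues are $\tau(\xi_0+j)\cdot m\in\tau(\pi+2\pi\Z)$. Thus
\[
\big\|\big(P(\xi_0+i\tau m)-E\big)f\big\|\geq\big(\pi\tau-\|\Vp-E\|_\infty\big)\|f\|,\qquad f\in H^2(\T^d).
\]
The kernel is therefore trivial for large $\tau$, a contradiction.
\end{proof}

\subsection{Critical points}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
A point outside $\Lambda_n$ is of type (b). This follows from the continuity of $\nabla\varrho_n$ if $\varrho_n$ is simple at that point, and from Lemma~\ref{lem:cone} if it is not. In particular, $\Lambda_n$ is closed in $\R^d$.

It remains to exclude that $\Hess\varrho_n(\xi_0)\zeta=0$ for some $\xi_0\in\Lambda_n$ and $\zeta\neq0$. If this happens, the set
\[
I:=\{s\in\R\,:\,\xi_0+s\zeta\in\Lambda_n\ \text{ and }\ \Hess\varrho_n(\xi_0+s\zeta)\zeta=0\}
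\]
is closed and contains $0$. We claim that it is open. Let $s\in I$ and $\xi_1=\xi_0+s\zeta$. By {\bf H2}, the constant rank theorem applies to the map $\nabla\varrho_n$ near $\xi_1$. It gives a neighborhood $W$ of $\xi_1$ such that
\begin{itemize}
\item $\Gamma:=\nabla\varrho_n(W)$ is a submanifold, with tangent space $\Ran\Hess\varrho_n(\xi)$ at $\nabla\varrho_n(\xi)$ for every $\xi\in W$;
\item $\Lambda_n\cap W$ is a connected submanifold, with tangent space $\Ker\Hess\varrho_n(\xi)$ at $\xi$.
\end{itemize}
Every $\xi\in\Lambda_n\cap W$ is mapped to $0$. As the Hessian is symmetric, it follows that
\[
\Ker\Hess\varrho_n(\xi)=\big(\Ran\Hess\varrho_n(\xi)\big)^\perp=(T_0\Gamma)^\perp,\qquad\xi\in\Lambda_n\cap W.
\]
This space does not depend on $\xi$, and it contains $\zeta$. Hence $\Lambda_n\cap W$ is an open subset of $\xi_1+(T_0\Gamma)^\perp$, and $I$ contains a neighborhood of $s$, as claimed.

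Thus $I=\R$, and $\nabla\varrho_n$ vanishes on the whole line $\xi_0+\R\zeta$. This contradicts Lemma~\ref{lem:line}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:strong}}
We may take $K=[-T,T]\times B$, with $B$ a ball. Fix $n$ and $R$. For small $\eps$, the balls of radius $R\eps$ centered at the points of $\Lambda_n$ are disjoint, so that
\[
\Pi^\eps_n=\Pi^\eps_{n,R}+\sum_{\alpha\in\cI_n}Q^\eps_{\alpha,R}.
\]
By~\eqref{eq:proj}, we have $Q^\eps_{\alpha,R}\psi^\eps=\e^{-itE_\alpha/\eps^2}\Phi^\eps_\alpha\kappa_Ru^\eps_\alpha+o(1)$ in $L^2(K)$. The operator $\one_B\kappa_R$ is Hilbert-Schmidt, hence compact. Proposition~\ref{prop:weak} and dominated convergence in $t$ then show that $\kappa_Ru^\eps_\alpha\to\kappa_Ru_\alpha$ in $L^2(K)$. Therefore,
\begin{multline*}
\limsup_{\eps\to0}\Big\|\Pi^\eps_n\psi^\eps-\sum_{\alpha\in\cI_n}\e^{-itE_\alpha/\eps^2}\Phi^\eps_\alpha u_\alpha\Big\|_{L^2(K)}\\
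\leq\limsup_{\eps\to0}\|\Pi^\eps_{n,R}\psi^\eps\|_{L^2(K)}+\sum_{\alpha\in\cI_n}\|\varphi_\alpha\|_\infty\|(1-\kappa_R)u_\alpha\|_{L^2(K)}.
\end{multline*}
Letting $R\to\infty$ and using Proposition~\ref{prop:disp}, we see that the left-hand side is zero. Summing over $n\leq N$ and applying Lemma~\ref{lem:high} proves~\eqref{eq:strong}.

To pass to the densities, we observe that
\begin{equation}\label{eq:orth}
\int_{\R^d}\Phi^\eps_\alpha\overline{\Phi^\eps_\beta}\,f\,dx\longrightarrow\delta_{\alpha\beta}\int_{\R^d}f\,dx,\qquad f\in L^1(\R^d),\quad\alpha,\beta\in\cI.
\end{equation}
Indeed, $\Phi^\eps_\alpha\overline{\Phi^\eps_\beta}=\sum_{j\in2\pi\Z^d}b_j\e^{i(\xi_\alpha-\xi_\beta+j)\cdot x/\eps}$, where $\sum|b_j|<\infty$ and $b_0=\langle\varphi_\alpha,\varphi_\beta\rangle$. By the Riemann-Lebesgue lemma, only a zero frequency contributes to the limit. Since $\xi_\alpha,\xi_\beta\in Y$, this requires $j=0$ and $\xi_\alpha=\xi_\beta$, in which case $b_0=\delta_{\alpha\beta}$.

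For a finite set $\mathcal J\subset\cI$, relations~\eqref{eq:profiles} and~\eqref{eq:orth} give
\[
0\leq\Big\|\psi^\eps_0-\sum_{\alpha\in\mathcal J}\Phi^\eps_\alpha u^0_\alpha\Big\|^2=\|\psi^\eps_0\|^2-\sum_{\alpha\in\mathcal J}\|u^0_\alpha\|^2+o(1).
\]
Hence $\sum_\alpha\|u_\alpha(t)\|^2=\sum_\alpha\|u^0_\alpha\|^2<\infty$, and the series in~\eqref{eq:density} converges absolutely. Finally, \eqref{eq:orth} and dominated convergence in $t$ yield
\[
\int_a^b\!\!\int_{\R^d}\phi\,\Big|\sum_{\alpha\in\mathcal J}\e^{-itE_\alpha/\eps^2}\Phi^\eps_\alpha u_\alpha\Big|^2dx\,dt\longrightarrow\sum_{\alpha\in\mathcal J}\int_a^b\!\!\int_{\R^d}\phi\,|u_\alpha|^2dx\,dt.
\]
We take $\mathcal J=\cI_1\cup\dots\cup\cI_N$ and let $N\to\infty$. Then~\eqref{eq:density} follows from~\eqref{eq:strong}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
We first check that {\bf H0} implies {\bf O}. Choose $0<r<s-d/2$. Then
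\begin{align*}
\big\|(1+|\eps D|^2)^{r/2}\psi^\eps_0\big\|&\leq\sum_{k\in\Z^d}\big\|(1+|\eps D+2\pi k|^2)^{r/2}U^\eps_{0,k}\big\|\\
&\leq C\sum_{k\in\Z^d}(1+|k|^2)^{\frac{r-s}2}\big\|(1+|\eps D|^2+|k|^2)^{s/2}U^\eps_{0,k}\big\|.
\end{align*}
As $2(s-r)>d$, the Cauchy-Schwarz inequality bounds the last sum uniformly in $\eps$. So $(\psi_0^\eps)$ is bounded in $L^2$ and $\|\one_{|\eps D|>L}\psi_0^\eps\|\leq CL^{-r}$.

By Proposition~\ref{prop:G}, condition {\bf G} holds too. We choose a sequence $(\eps_\ell)$ satisfying~\eqref{eq:profiles} and apply Theorem~\ref{thm:strong}. Since $\Lambda_n$ is discrete, $T^*\Lambda_n=\Lambda_n\times\{0\}$, $N_\xi\Lambda_n=\R^d$, and $m_\phi$ is the multiplication by $\phi$. We define
\[
\nu_n:=\sum_{\alpha\in\cI_n}\|u^0_\alpha\|^2\,\delta_{(\xi_\alpha,0)},\qquad
M_n(\xi_\alpha,0):=\frac{|u^0_\alpha\rangle\langle u^0_\alpha|}{\|u^0_\alpha\|^2}\quad\text{if }\alpha\in\cI_n\text{ and }u_\alpha^0\neq0.
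\]
At the other points of $T^*\Lambda_n$, which carry no mass, we let $M_n$ be a fixed orthogonal projector of rank one. These objects depend only on $(\psi^{\eps_\ell}_0)$.

The solution $M_n^t(\xi,0)$ of~\eqref{eq:vN} is obtained by conjugating $M_n(\xi,0)$ with the unitary propagator of $\frac12\Hess\varrho_n(\xi)D\cdot D+\Ve$. It is an orthogonal projector of rank one, and is continuous in $t$ for the trace norm. At a point $\xi_\alpha$ with $u_\alpha^0\neq0$, it is the projector on $\C u_\alpha(t)$. Hence
\[
\int_{T^*\Lambda_n}\Tr\big(m_\phi M_n^t\big)\,d\nu_n=\sum_{\alpha\in\cI_n}\int_{\R^d}\phi(x)|u_\alpha(t,x)|^2dx,
\]
and~\eqref{eq:main} is exactly~\eqref{eq:density}.\qed

\begin{remark}
We have put the mass $\|u_\alpha^0\|^2$ on one representative of $\xi_\alpha+2\pi\Z^d$. In~\cite{CFM3} it is shared among the points $\xi_\alpha+j$ with weights $|c_j|^2$, where $\varphi_\alpha=\sum_jc_j\e^{ij\cdot y}$. Both choices give the same right-hand side in~\eqref{eq:main}, because $\Hess\varrho_n$ is periodic and $\sum_j|c_j|^2=1$.
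\end{remark}

\appendix

\section{The case of dimension one}\label{app:1d}

This appendix is not used above. We check that {\bf G} holds for every $\Vp$ when $d=1$, so that Theorem~\ref{thm:strong} then needs no assumption on the Bloch energies; compare \cite[Theorem~1.1]{CFM3}. Let $\Delta$ be Hill's discriminant. It is an entire function, and $E$ is an eigenvalue of $P(\xi)$ if and only if $\Delta(E)=2\cos\xi$. Moreover, all eigenvalues are simple when $\xi\notin\pi\Z$. See \cite[Section~XIII.16]{RS}.

Fix $\xi_0$ and $E=\varrho_n(\xi_0)$. By Rellich's theorem \cite[Chapter~VII]{Kato}, for $\xi$ near $\xi_0$ the eigenvalues close to $E$, counted with multiplicity, are given by finitely many analytic branches $e(\xi)$ with $e(\xi_0)=E$. If $e'(\xi_0)\neq0$ for all of them, then $\xi_0$ is of type (b). If $e'(\xi_0)=0$ for one of them, differentiating $\Delta(e(\xi))=2\cos\xi$ once and twice gives
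\[
\sin\xi_0=0,\qquad\Delta'(E)\,e''(\xi_0)=-2\cos\xi_0\neq0.
\]
Then $\Delta$ is injective near $E$, so all the branches coincide. As the eigenvalues are simple outside $\pi\Z$, there is only one branch. Since $e''(\xi_0)\neq0$, the point $\xi_0$ is of type (a).

\end{document}
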